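\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hfk}{\widehat{HFK}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Pairs of surgery slopes and knot Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kegel and Piccirillo asked whether knots with more than one Dehn surgery in common must have the same knot Floer homology and the same Khovanov homology. We show that both answers are negative, even for hyperbolic knots. On the other hand, we prove that two surgeries determine knot Floer homology up to finite ambiguity. We also prove that every knot $K$ has a finite set of exceptional slopes such that any two surgeries, not both exceptional, determine $K$. Integer slopes are allowed throughout.
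\end{abstract}
\maketitle

\section{Introduction}
Two knots $K$ and $K'$ in $S^3$ \emph{share} a slope $r\in\Q$ if there is an orientation-preserving homeomorphism $S^3_K(r)\cong S^3_{K'}(r)$. A slope that $K$ shares with no other knot is \emph{characterizing} for $K$.

Every knot has infinitely many characterizing slopes \cite{Lackenby}. McCoy showed that all but finitely many slopes $p/q$ with $|q|\geq 3$ are characterizing for a given knot \cite{McCoy}. A single integer surgery is much weaker. No integer is characterizing for the knot $8_6$ \cite{BakerMotegi}, and every non-zero integer is shared by an infinite family of knots with distinct Alexander polynomials \cite{AJLO}.

This article concerns the information carried by two surgeries. A folk conjecture held that two surgeries always determine a knot. Kegel and Piccirillo disproved it by finding distinct knots that share four slopes \cite{KP}. In all the examples they computed, the two knots had the same knot Floer and Khovanov homology. This led them to the following question, which is the first half of \cite[Question~5.1]{KP}.

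\begin{ques}\label{ques:main}
If two knots share more than one slope, must their knot Floer homologies agree? Must their Khovanov homologies agree?
\end{ques}

Our first result answers both parts in the negative, since the Alexander and Jones polynomials are the Euler characteristics of these two theories.

\begin{thm}\label{thm:examples}\leavevmode
\begin{enumerate}[(i)]
\item For every integer $n\geq 3$, there are two knots that share the slopes $n-2$ and $2n-2$ and have different Alexander polynomials.
\item For every sufficiently large integer $k$, there are two hyperbolic knots that share the slopes $(k-1)/k$ and $(k+1)/k$, and have different Alexander polynomials and different Jones polynomials.
\end{enumerate}
\end{thm}

Our second result is that, for knot Floer homology, the failure is always finite. The families in \cite{AJLO} show that one slope would not suffice.

\begin{thm}\label{thm:finite}
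Let $K$ be a knot in $S^3$. As $K'$ ranges over all knots that share at least two slopes with $K$, only finitely many bigraded groups occur as $\hfk(K')$.
\end{thm}

In fact, for each knot the folk conjecture itself has only finitely many exceptions.

\begin{thm}\label{thm:pairs}
Let $K$ be a knot in $S^3$. There is a finite set $E(K)\subset\Q$ with the following property. If $K'$ shares two distinct slopes with $K$, and at least one of them lies outside $E(K)$, then $K'$ is isotopic to $K$.
\end{thm}

It was known that a fixed pair of distinct knots shares only finitely many slopes (see \cite{KP,BKM}). The point of Theorem~\ref{thm:pairs} is that $E(K)$ does not depend on $K'$. For slopes with denominator at least three the statement follows from \cite{McCoy}, so its content lies in the integer and half-integer slopes.

\subsection{The second moment}
The method comes from McCoy's paper \cite{McCoy}. In the mapping cone formula for $p/q$-surgery, each group derived from the knot Floer complex occurs $q$ times. McCoy observed that the grading shifts between these copies record the Alexander grading of the group. He used this to control the genus of $K'$, and then used hyperbolic geometry to treat knots of bounded genus.

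An integer surgery contains only one copy of each group. We take the second copy from a second surgery, and we add up all the gradings, which removes the need to match spin$^c$ structures. (Hanselman also sums gradings in his work on cosmetic surgeries \cite{Hanselman}.) The following invariant emerges.

\begin{defn}\label{def:omega}
Let $C=CFK^\infty(K)$, with coefficients in $\F=\Z/2\Z$. For $k\geq 0$, let $Z_k=H_*(C\{i<0,\ j\geq k\})$. The \emph{second moment} of $K$ is
\[
\omega(K)=2\sum_{k\geq 1}k^2\dim Z_k .
\]
\end{defn}

\begin{thm}\label{thm:moment}
If $K$ and $K'$ share two distinct non-zero slopes, then $\omega(K)=\omega(K')$. If they share any two distinct slopes, then
\[
g(K')\leq 1+\sqrt{\omega(K)/2}.
\]
\end{thm}

This bound does not involve the slopes, and that is what makes Theorem~\ref{thm:pairs} possible.

\subsection{Symmetric links}
The knots in Theorem~\ref{thm:examples} come from a three-component link with a symmetry of order three, any two of whose components form a Hopf link. Links with such sublinks are also the starting point of \cite{KP}, although the homeomorphisms there arise differently. Obtaining several knots from one surgery diagram is an idea that goes back to Lickorish, Brakes and Livingston \cite{Lickorish,Brakes,Livingston}.

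Ren's chirally cosmetic surgeries on chiral knots \cite{Ren} are also closely related: if $S^3_K(r)\cong -S^3_K(-r)$, then $K$ shares both $r$ and $-r$ with its mirror $mK$. However, $K$ and $mK$ always have the same Alexander polynomial.

\subsection{Proof of Theorems~\ref{thm:finite} and~\ref{thm:pairs}}
We now deduce these two theorems from the results of Sections~\ref{sec:JSJ} and~\ref{sec:Floer}. Theorem~\ref{thm:examples} is proved in Section~\ref{sec:examples}. We need two results from the literature.

\begin{thm}[Sorya, \cite{Sorya}]\label{thm:Sorya}
For every knot $K$ there is a constant $Q$ such that each slope $p/q$ with $|q|\geq Q$ is characterizing for $K$. If $K$ is composite, then every non-integer slope is characterizing for $K$. \qed
\end{thm}

\begin{thm}[McCoy, {\cite[Theorem~2.10]{McCoy}}]\label{thm:McCoy}
For every prime knot $K$ there is a constant $M$ such that if a prime knot $K'\not\simeq K$ with $g(K')\leq g(K)$ shares $p/q$ with $K$, then $|p|\leq M|q|$. \qed
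\end{thm}

Suppose that $K'\not\simeq K$ shares two slopes with $K$, and let $p/q$ be either one of them, with $q>0$. We bound $|p|$ and $q$ in terms of $K$ alone.

By Theorem~\ref{thm:Sorya} we have $q<Q$. Set $G=1+\sqrt{\omega(K)/2}$. Theorem~\ref{thm:moment}, applied to $K'$ and to $K$ itself, shows that both knots have genus at most $G$. We may assume that $|p|>(2QG)^2$. Lemma~\ref{lem:equal_genus} then gives $g(K')=g(K)$, and in particular neither knot is trivial. If both are prime, then $|p|\leq MQ$ by Theorem~\ref{thm:McCoy}. If either is composite, then $q=1$ by Theorem~\ref{thm:Sorya}, and Proposition~\ref{prop:composite} bounds $|p|$. This proves Theorem~\ref{thm:pairs}.

It follows that every such $K'$ has genus at most $G$ and shares with $K$ a non-zero slope in the finite set $E(K)$. Theorem~\ref{thm:finite} now follows from Lemma~\ref{lem:finite}.

\begin{rem}
The second half of \cite[Question~5.1]{KP} asks about hyperbolic invariants such as volume, and we do not answer it. Nor do we decide whether infinitely many knots can share two slopes. By Theorem~\ref{thm:finite}, such a family would contain infinitely many knots with the same knot Floer homology.
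\end{rem}

\section{Integer surgery on composite knots}\label{sec:JSJ}
Theorem~\ref{thm:McCoy} assumes that both knots are prime. For integer slopes we cannot reduce to that case, and this section supplies the missing statement.

Write $S^3_J$ for the exterior of a non-trivial knot $J$. Its \emph{outermost piece} is the JSJ piece containing $\partial S^3_J$. Each JSJ piece of $S^3_J$ is a hyperbolic manifold, a torus knot exterior, a cable space, or a \emph{composing space}. The last of these is the product of $S^1$ with a planar surface having at least three boundary components. The outermost piece is a composing space exactly when $J$ is composite \cite{Budney}. The following facts are contained in \cite[Propositions~2.4, 2.7, 2.8, Lemma~2.5 and Theorem~2.9]{McCoy} and their proofs.

\begin{prop}\label{prop:facts}
Let $J$ be a prime knot of genus $g$ whose exterior has JSJ pieces $X_0,\dots,X_l$, with $X_0$ outermost. Let $n$ be an integer with
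\begin{equation}\label{eq:n_large}
|n|>\max\{4g+4,\ 6\sqrt3\,(2g-1)\}.
\end{equation}
\begin{enumerate}[(i)]
\item The JSJ pieces of $S^3_J(n)$ are $X_0(n),X_1,\dots,X_l$.
\item If $X_0$ is Seifert fibred, then its fibre slope on $\partial S^3_J$ is an integer of absolute value at most $4g+2$. The fibration extends to the unique Seifert fibration of $X_0(n)$, which has an exceptional fibre of order at least $|n|-4g-2$.
\item If $X_0$ is hyperbolic, then so is $X_0(n)$. The cusp of $J$ has a horospherical torus of area at least $2\sqrt3$ on which the longitude has length at most $6(2g-1)$ and the slope $n$ has length at least $|n|/(\sqrt3(2g-1))$.
\end{enumerate}
Moreover, for every compact 3-manifold $M$, there is an upper bound on the length of any slope along which a hyperbolic manifold can be filled to give $M$. \qed
\end{prop}

Now suppose that $J$ has genus $g$ and prime summands $J_1,\dots,J_m$, where $m\geq2$, and that $n$ satisfies \eqref{eq:n_large}. The fibre of the composing space $X_0$ is a meridian, so $X_0(n)$ is the product of $S^1$ with a planar surface having $m$ boundary components. The rest of $S^3_J(n)$ consists of the exteriors of the $J_i$.

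If $m\geq 3$, then $X_0(n)$ is a JSJ piece, since the meridian of a prime knot is never a fibre of its outermost piece. If $m=2$, then $X_0(n)\cong T^2\times[0,1]$, and the slope $a$ of $J_1$ is glued to the slope $n-a$ of $J_2$. Since $|n|>4g+4$, Proposition~\ref{prop:facts}(ii) shows that no fibres are matched.

Thus, whether $J$ is prime or composite, the JSJ tori of $S^3_J(n)$ are those of $S^3_J$, except that two of them become parallel when $m=2$. We call $X_0(n)$ the \emph{centre} of the surgery. In the tree dual to the JSJ decomposition, the centre is the midpoint of an edge if $m=2$ and a vertex otherwise.

\begin{prop}\label{prop:composite}
For every non-trivial knot $K$ there is a constant $n_0$ with the following property. Suppose that $g(K')=g(K)$, that at least one of $K$ and $K'$ is composite, and that they share an integer slope $n$ with $|n|\geq n_0$. Then $K'\simeq K$.
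\end{prop}

\begin{proof}
\setcounter{claim}{0}
Let $g=g(K)$ and let $X_0,\dots,X_l$ be the JSJ pieces of $S^3_K$. We assume \eqref{eq:n_large}, and we will increase the lower bound on $|n|$ finitely many times in ways that depend only on $K$. Identify the two surgeries with one oriented manifold $Y$ so that their JSJ tori agree.

\begin{claim}
The knot $K'$ is composite.
\end{claim}
\begin{proof}[Proof of Claim]
If not, then $K$ is composite, so the JSJ pieces of $Y$ belong to a finite list that does not depend on $n$. The centre of $S^3_{K'}(n)$ is one of these pieces. By Proposition~\ref{prop:facts}, it either has an exceptional fibre of order at least $|n|-4g-2$, or is a filling of a hyperbolic manifold along a slope of length at least $|n|/(\sqrt3(2g-1))$. For large $|n|$, no member of the list has either property.
\end{proof}

\begin{claim}
The two centres coincide.
\end{claim}
\begin{proof}[Proof of Claim]
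Suppose not. Then there is a prime summand $K'_1$ of $K'$, with exterior $W\subset Y$ and $T=\partial W$, such that the centre of $S^3_K(n)$ either is the midpoint of the edge $T$ or lies in the interior of $W$.

In the first case $K$ has two summands. Since the centres differ, $K'$ has at least three. The side of $T$ opposite to $W$ is then the exterior of a prime summand of $K$, and its outermost piece is a composing space. This is impossible.

In the second case $T$ is one of the finitely many JSJ tori of $S^3_K$. It bounds a solid torus $V\subset S^3$ containing $K$, and $W$ is obtained from $V$ by $n$-surgery on $K$. Let $w$ be the winding number of $K$ in $V$. By \cite[Lemma~3.3]{Gordon}, we have $H_1(W)\cong\Z\oplus\Z/\gcd(n,w)$. As $W$ is a knot exterior, $w$ is non-zero and coprime to $n$. The same lemma shows that the longitude of $K'_1$ has slope $n/w^2$, measured using the meridian and longitude of $V$.

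Let $Z$ be the outermost piece of $W$. It is either $X_0(n)$ or one of $X_1,\dots,X_l$. Note that $g(K'_1)\leq g$.

Suppose that $Z$ is hyperbolic. By Proposition~\ref{prop:facts}(iii), applied to $K'_1$, the slope $n/w^2$ has length at most $6(2g-1)$ on a horospherical torus of area at least $2\sqrt3$ in the cusp $T$. The similarity class of this cusp is independent of $n$ if $Z=X_i$ with $i\geq1$. If $Z=X_0(n)$, it converges to that of the corresponding cusp of $X_0$ as $|n|\to\infty$ \cite{Thurston}. So $n/w^2$ lies in a finite set that does not depend on $n$, which is false for large $|n|$.

Suppose that $Z$ is Seifert fibred. Since $K'_1$ is prime, $Z$ has an exceptional fibre. Hence the JSJ piece of $S^3_K$ that meets $T$ from inside $V$ is not a composing space. That piece is Seifert fibred and has more than one boundary component, so it is a cable space. Its fibre slope on $T$ is some $a/b$ with $b\geq2$, independent of $n$. By Proposition~\ref{prop:facts}(ii), this slope is at distance at most $4g+2$ from the longitude of $K'_1$. That is, $|nb-aw^2|\leq 4g+2$, which is again false for large $|n|$.
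\end{proof}

The centre of a surgery on a prime knot is hyperbolic or has an exceptional fibre, so the two claims show that $K$ is also composite. Moreover, the homeomorphism matches the exteriors of the prime summands of $K$ with those of $K'$. Orient both knots. By \cite{GordonLuecke}, the meridian of the $i$th summand of $K$ is sent to $\varepsilon_i$ times the meridian of the corresponding summand of $K'$, where $\varepsilon_i=\pm1$. The meridians of the summands of either knot all represent one generator of $H_1(Y)\cong\Z/n$. Since $|n|\geq3$, the signs $\varepsilon_i$ are all equal. After reversing $K'$ if necessary, the two knots therefore have the same oriented prime summands, and so they are isotopic.
\end{proof}

\section{Knot Floer homology and the second moment}\label{sec:Floer}
We use $\F$ coefficients and denote the unknot by $O$. For a graded vector space $M$ of finite dimension in each degree, let $P(M)=\sum_d(\dim M_d)\,x^d$. We write $M[e]$ for $M$ with all gradings raised by $e$.

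\subsection{The groups $Z_k$}
Let $C=CFK^\infty(K)$. We may assume that $C$ is reduced, so that $C\{(i,j)\}\cong\hfk_{*-2i}(K,j-i)$. Put
\[
\bA_k=H_*(C\{i\geq0\text{ or }j\geq k\})\quad\text{and}\quad \bB=H_*(C\{i\geq0\})\cong HF^+(S^3).
\]
There are surjections $v_k,h_k\colon\bA_k\to\bB$ of degrees $0$ and $-2k$, where $v_k$ is induced by projection. There is also an isomorphism $\bA_{-k}\cong\bA_k[-2k]$. See \cite{OSknots,OSrational} or \cite[Section~3]{McCoy}.

The groups $Z_k$ of Definition~\ref{def:omega} are finite dimensional. Define Laurent polynomials $z_k=z_k^K$ by
\[
z_k=P(Z_k)\quad\text{and}\quad z_{-k}=x^{-2k}z_k\qquad\text{for }k\geq0.
\]

\begin{lem}\label{lem:Z}
Let $K$ be a knot of genus $g$.
\begin{enumerate}[(i)]
\item We have $z_k=0$ for $|k|\geq g$. If $g\geq1$, then $z_{\pm(g-1)}\neq0$.
\item For all $k$, we have $P(\bA_k(K))=P(\bA_k(O))+z_k^K$.
\item For all $k$, we have $z_k^{mK}(x)=x^{2k-2}z_k^K(x^{-1})$.
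\end{enumerate}
\end{lem}

\begin{proof}
In each part it is enough to treat $k\geq0$. The complex $C\{i<0,j\geq k\}$ is zero for $k\geq g$. For $k=g-1$ it equals $C\{(-1,g-1)\}\cong\hfk_{*+2}(K,g)$, which is non-zero \cite{OSgenus}. This gives (i).

Since $v_k$ is surjective, there is a short exact sequence $0\to Z_k\to\bA_k\to\bB\to0$. As $\bA_k(O)=\bB$, this gives (ii).

The complex of $mK$ is dual to $C$, so $Z_k(mK)$ is dual to $H_*(C\{i>0,j\leq-k\})$. Exchanging the two filtrations identifies this group with $H_*(C\{i\leq-k,j>0\})$. Multiplication by $U^{1-k}$ carries the latter to $Z_k(K)$ and raises gradings by $2k-2$. This gives (iii).
\end{proof}

\subsection{The mapping cone formula}
Fix a slope $r=p/q$ with $p,q>0$. Let $d(p,q,i)$, for $i\in\Z/p$, be the $d$-invariants of $S^3_O(p/q)$ with their standard labelling. Define $F\colon\Z\to\Q$ by
\begin{equation}\label{eq:F_def}
F(j)=d(p,q,j)\ \text{ for }0\leq j<p,\qquad F(j+p)=F(j)+2\fl{j/q}\ \text{ for all }j.
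\end{equation}
The graded surgery formula \cite{OSrational} (see also \cite{NiWu} and \cite[Section~3.2]{McCoy}) says that $HF^+(S^3_K(r))$ is the homology of the mapping cone of
\[
\mathbf D\colon\bigoplus_{j\in\Z}\bA_{\fl{j/q}}[F(j)]\longrightarrow\bigoplus_{j\in\Z}\bB[F(j)-1].
\]
Here $\mathbf D$ has degree $-1$. It sends the $j$th summand to the $j$th summand by $v_{\fl{j/q}}$ and to the $(j+p)$th summand by $h_{\fl{j/q}}$. We need a closed formula for the grading shifts.

\begin{lem}\label{lem:F}
There is a function $\epsilon\colon\Z\to\frac1{4q}\Z$ of period $q$ such that
\[
F(j)=\frac{(2j+1-p-q)^2}{4pq}-\epsilon(j)\qquad\text{for all }j\in\Z.
\]
\end{lem}

\begin{proof}
Set $\epsilon(j)=\frac14+d(q,p,j)$. This lies in $\frac1{4q}\Z$ because the lens space involved has first homology of order $q$. Let $\widetilde F(j)$ be the right hand side of the formula. The recursion for the $d$-invariants of lens spaces \cite[Proposition~4.8]{OSgraded} says that $\widetilde F(j)=d(p,q,j)$ for $0\leq j<p+q$. Hence $\widetilde F(j+p)-\widetilde F(j)$ vanishes for $0\leq j<q$. This difference increases by $2$ when $j$ is replaced by $j+q$, so it equals $2\fl{j/q}$ for all $j$. Thus $\widetilde F$ satisfies \eqref{eq:F_def}.
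\end{proof}

\begin{prop}\label{prop:Phi}
For $r=p/q>0$, define the finite sum
\[
\Phi_r^K(x)=\sum_{j\in\Z}x^{F(j)}z^K_{\fl{j/q}}(x).
\]
Then $P(HF^+(S^3_K(r)))=P(HF^+(S^3_O(r)))+\Phi^K_r$. In particular, if $K$ and $K'$ share $r$, then $\Phi^K_r=\Phi^{K'}_r$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:F}, $F$ grows quadratically, so the source and target of $\mathbf D$ have finite dimension in each degree. Fix a degree. Since $v$ is surjective, the $j$th copy of $\bB$ lies in the image of $\mathbf D$ modulo the $(j+p)$th copy. The copies with $j$ large vanish in the given degree, so downward induction on $j$ shows that $\mathbf D$ is surjective.

The Poincar\'e series of $HF^+(S^3_K(r))$ is therefore that of the source minus $x$ times that of the target. The target does not depend on $K$, and Lemma~\ref{lem:Z}(ii) compares the sources for $K$ and $O$.
\end{proof}

\subsection{Comparing two surgeries}
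We now extract numerical invariants from $\Phi_r^K$. Let
\[
N(K)=\sum_{k\in\Z}z_k(1)\quad\text{and}\quad \eta(K)=\sum_{k\in\Z}\bigl(z_k'(1)-(k-1)z_k(1)\bigr),
\]
and note that $\omega(K)=\sum_{k\in\Z}k^2z_k(1)$. By Lemma~\ref{lem:Z}(iii),
\begin{equation}\label{eq:mirror}
N(mK)=N(K),\qquad\omega(mK)=\omega(K),\qquad\eta(mK)=-\eta(K).
\end{equation}

\begin{lem}\label{lem:linear}
If $K$ and $K'$ share a slope $r\neq0$, then
\[
\eta(K)+\frac{\omega(K)}{r}=\eta(K')+\frac{\omega(K')}{r}.
\]
\end{lem}

\begin{proof}
Suppose first that $r=p/q>0$. The integers $j$ with $\fl{j/q}=k$ are $j=qk+t$ for $0\leq t<q$. For these,
\[
2j+1-p-q=(2qk-p)+(2t+1-q),
\]
and the last term has mean zero as $t$ varies. By Lemma~\ref{lem:F}, the mean of $F(j)$ over these $q$ values is therefore
\[
\frac{k^2}{r}-(k-1)+c,
\]
where $c$ depends only on $r$. It follows that
\[
\Phi^K_r(1)=qN(K)\quad\text{and}\quad(\Phi^K_r)'(1)=q\left(\eta(K)+\frac{\omega(K)}{r}+cN(K)\right).
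\]
The result now follows from Proposition~\ref{prop:Phi}. If $r<0$, then $mK$ and $mK'$ share $-r$, and we apply the positive case together with \eqref{eq:mirror}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
If $K$ and $K'$ share two distinct non-zero slopes, then subtracting the two equations from Lemma~\ref{lem:linear} gives $\omega(K)=\omega(K')$. By Lemma~\ref{lem:Z}(i), every knot $J$ satisfies $g(J)\leq1+\sqrt{\omega(J)/2}$, so the genus bound follows. If one of the shared slopes is $0$, then $g(K')=g(K)$ by Gabai's theorem \cite{Gabai}, and the bound holds again.
\end{proof}

Once the genus is bounded, a slope with large numerator determines it.

\begin{lem}\label{lem:equal_genus}
Suppose that $K$ and $K'$ have genus at most $G$ and share a slope $p/q$ with $q>0$ and $|p|>(2qG)^2$. Then $g(K)=g(K')$.
\end{lem}

\begin{proof}
After taking mirrors we may assume that $p>0$. Let $g=g(K)$. The sum $\Phi^K_{p/q}$ vanishes exactly when $g=0$, so suppose that $g\geq1$. Lemma~\ref{lem:F} gives
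\[
4qF(j)\equiv\frac{(2j+1-q)^2}{p}\pmod\Z.
\]
If $j$ contributes to $\Phi^K_{p/q}$, then $|2j+1-q|\leq q(2g-1)-1<\sqrt p$. The first inequality is an equality for $j=qg-1$, and this value does contribute. There is no cancellation in $\Phi^K_{p/q}$. Hence, as $e$ ranges over its exponents, the largest fractional part of $4qe$ is $(q(2g-1)-1)^2/p$. This determines $g$, and Proposition~\ref{prop:Phi} completes the proof.
\end{proof}

\begin{lem}\label{lem:finite}
Fix a knot $K$, a slope $r\neq0$ and a constant $G$. The knots $K'$ of genus at most $G$ that share $r$ with $K$ have only finitely many knot Floer homologies.
\end{lem}

\begin{proof}
We may assume that $r=p/q>0$. We have $z^{K'}_k=0$ for $|k|\geq G$, and the coefficients of $x^{F(qk)}z_k^{K'}$ are bounded by those of $\Phi^K_r$. So there are finitely many possibilities for the graded groups $Z_k(K')$.

Let $C=CFK^\infty(K')$ and $Y_k=H_*(C\{i<0,j=k\})$. For $k\geq0$ there is an exact triangle relating $Y_k$, $Z_k$ and $Z_{k+1}$. There is a second exact triangle relating $Y_{k+1}[-2]$, $Y_k$ and $\hfk_{*+2}(K',k+1)$, which comes from the subcomplex $C\{i<-1,j=k\}$. These bound the dimension and the gradings of $\hfk(K',s)$ for $s\geq1$, and by symmetry for $s\leq-1$.

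Finally, consider the spectral sequence from $\hfk(K')$ to $\widehat{HF}(S^3)=\F_{(0)}$. Apart from at most one generator in degree zero, every generator of $\hfk(K',0)$ cancels against a generator of adjacent degree with $s\neq0$. This bounds $\hfk(K',0)$ as well.
\end{proof}

\section{Knots with two common surgeries}\label{sec:examples}

\subsection{The link}
Let $L=L_1\cup L_2\cup L_3$ be the closure of the 3-braid $w^3$, where
\[
w=\sigma_1^4\sigma_2^{-2}\sigma_1\sigma_2^{-1}.
\]
This is a prime, connected alternating diagram of a three-component link, so $L$ is hyperbolic \cite{Menasco}. Rotation through $2\pi/3$ about the braid axis permutes the components cyclically.

Put $\delta=\sigma_1\sigma_2$, $\alpha=\sigma_1^2$, $\beta=\sigma_2^2$ and $\gamma=\sigma_1\sigma_2^2\sigma_1^{-1}$. Conjugation by $\delta$ sends $\alpha\mapsto\beta\mapsto\gamma\mapsto\alpha$, and $\alpha\beta\gamma=\delta^3$ is the central full twist. Since $w=\alpha^2\beta^{-1}\gamma^{-1}\delta$, we have $w^3=R\,\delta^3$, where
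\begin{equation}\label{eq:R}
R=(\alpha^2\beta^{-1}\gamma^{-1})(\beta^2\gamma^{-1}\alpha^{-1})(\gamma^2\alpha^{-1}\beta^{-1}).
\end{equation}
Each letter has exponent sum zero in $R$. Thus any two strands of $w^3$ form the braid $\sigma_1^2$, and any two components of $L$ form a positive Hopf link.

Let $a=p_1/q_1$ and $b=p_2/q_2$ satisfy $p_1p_2-q_1q_2=\pm1$. Then $(a,b)$-surgery on $L_1\cup L_2$ gives $S^3$. Let $K_{a,b}$ be the image of $L_3$. The first homology of its exterior is generated by the meridian $\mu_3$, so we may write $\mu_1=u\mu_3$ and $\mu_2=v\mu_3$ in this group. Since all the linking numbers are equal, passing to $K_{b,a}$ exchanges $u$ and $v$.

\begin{lem}\label{lem:share}
The knots $K_{a,b}$ and $K_{b,a}$ share the slopes $a+u+v$ and $b+u+v$.
\end{lem}

\begin{proof}
The longitude of $L_3$ is homologous to $\mu_1+\mu_2=(u+v)\mu_3$. So the slope $r$ on $L_3$ becomes the slope $r+u+v$ on both knots. The rotation gives orientation-preserving homeomorphisms $S^3_L(a,b,a)\cong S^3_L(b,a,a)$ and $S^3_L(a,b,b)\cong S^3_L(b,a,b)$.
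\end{proof}

We use two families. In the table, $e_1\mu_3$ and $e_2\mu_3$ are the homology classes of the cores of the two filling tori.
\begin{equation}\label{eq:families}
\begin{array}{c|c|c|c|c}
 &(a,b)&(u,v)&(e_1,e_2)&\text{shared slopes}\\ \hline
n\geq3&(0,\,n)&(n-1,\,-1)&(n-1,\,-1)&n-2,\ \ 2n-2\\[2pt]
k\geq2&\left(\frac{k+1}{k},\,\frac{k-1}{k}\right)&(-k,\,k)&(1,\,1)&\frac{k+1}{k},\ \ \frac{k-1}{k}
\end{array}
\end{equation}

\subsection{A trace calculation}
Both polynomial invariants are governed by a single trace. Let $A,B,C\in SL_2(\mathbb C)$ satisfy $ABC=I$, and let $x,y,z$ be their traces. Substituting $A,B,C$ for $\alpha,\beta,\gamma$ in \eqref{eq:R} gives a matrix whose trace is a polynomial $f(x,y,z)$. Let
\[
\kappa=x^2+y^2+z^2-xyz-4.
\]
This is an irreducible polynomial, and its zeros are the trace triples of diagonal matrices. So $\kappa$ divides $f-2$.

\begin{lem}\label{lem:trace}
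The polynomial $f$ is invariant under cyclic permutations of its variables, and
\[
f(x,y,z)-f(y,x,z)=\kappa\cdot(x^2-y^2)(x^2-z^2)(y^2-z^2).
\]
\end{lem}

\begin{proof}
Permuting the letters cyclically replaces $R$ by a conjugate, which gives the first statement. Let $D$ be the left hand side of the identity. By the first statement, $D$ is alternating in $x,y,z$. It is also divisible by $\kappa$. Changing the signs of two of $A,B,C$ does not change the value of $R$, so $D$ vanishes whenever two variables agree up to sign. Hence the right hand side divides $D$. The right hand side has degree six in $z$, with leading coefficient $x^2-y^2$, so it suffices to prove the same for $D$.

Eliminating $C=(AB)^{-1}$ turns $R$ into
\[
A^2B^{-1}\cdot AB^3\cdot AB\cdot A^{-1}B^{-1}\cdot A^{-1}B^{-1}\cdot A^{-2}B^{-1}.
\]
By Cayley--Hamilton, $A^n=S_n(x)A-S_{n-1}(x)I$, where $S_1=1$, $S_2=x$, $S_3=x^2-1$ and $S_{-n}=-S_n$. Expanding every power in this way and inducting on $l$ shows that $\tr(A^{a_1}B^{b_1}\cdots A^{a_l}B^{b_l})$ has degree at most $l$ in $z=\tr AB$, and that its coefficient of $z^l$ is $\prod_iS_{a_i}(x)S_{b_i}(y)$. So $f$ has degree six in $z$, with leading coefficient $-x^2(y^2-1)$. The coefficient of $z^6$ in $D$ is therefore $-x^2(y^2-1)+y^2(x^2-1)=x^2-y^2$.
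\end{proof}

Write $\langle\xi\rangle=\xi+\xi^{-1}$. For a variable $\xi$ and non-negative integers $l_1,l_2,l_3$, Lemma~\ref{lem:trace} has the following consequence.
\begin{equation}\label{eq:criterion}
\parbox{0.82\linewidth}{If the $l_i$ are distinct and none is the sum of the other two, then transposing two arguments changes $f(\langle\xi^{l_1}\rangle,\langle\xi^{l_2}\rangle,\langle\xi^{l_3}\rangle)$.}
\end{equation}

\subsection{The Alexander polynomial}

\begin{prop}\label{prop:Alexander}
In both families \eqref{eq:families}, the knots $K_{a,b}$ and $K_{b,a}$ have different Alexander polynomials.
\end{prop}

\begin{proof}
Let $\Gamma$ be the reduced Gassner representation of the pure braid group on three strands, and put $T=t_1t_2t_3$. It is two dimensional, and $\Gamma(\delta^3)=T\cdot I$. Each of $\Gamma(\alpha)$, $\Gamma(\beta)$ and $\Gamma(\gamma)$ has $1$ as an eigenvalue, and their other eigenvalues are $t_1t_2$, $t_2t_3$ and $t_3t_1$ respectively. Dividing by the square roots of these gives three matrices of determinant one with product $I$. Therefore $\Gamma(R)$ has determinant one and trace
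\[
f\bigl(\langle\sqrt{t_1t_2}\rangle,\langle\sqrt{t_2t_3}\rangle,\langle\sqrt{t_3t_1}\rangle\bigr).
\]
By \cite[Theorem~3.11]{Birman},
\[
(T-1)\Delta_L\doteq\det(I-\Gamma(w^3))\doteq\langle T\rangle-\tr\Gamma(R).
\]
The filling formula for the Milnor torsion \cite{Turaev} gives
\[
\frac{\Delta_{K_{a,b}}(t)}{t-1}\doteq\frac{\Delta_L(t^u,t^v,t)}{(t^{e_1}-1)(t^{e_2}-1)}.
\]
The same formula holds for $K_{b,a}$ with $u$ and $v$ exchanged. Note that $u+v+1\neq0$ in both families. Put $\xi=t^{1/2}$ and
\[
H_{u,v}=\langle t^{u+v+1}\rangle-f\bigl(\langle\xi^{u+v}\rangle,\langle\xi^{v+1}\rangle,\langle\xi^{u+1}\rangle\bigr).
\]

Suppose that the two Alexander polynomials agree. Then $H_{u,v}\doteq H_{v,u}$. Both sides are invariant under $\xi\mapsto\xi^{-1}$, so $H_{u,v}=\pm H_{v,u}$. At these arguments $\kappa$ vanishes to order at least four at $t=1$, and hence so does $f-2$. Thus both $H_{u,v}$ and $H_{v,u}$ equal $(u+v+1)^2(t-1)^2$ to leading order, and the sign is positive.

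However, the triple $(|u+v|,|v+1|,|u+1|)$ is $(n-2,0,n)$ in the first family and $(0,k+1,k-1)$ in the second. In both cases \eqref{eq:criterion} gives $H_{u,v}\neq H_{v,u}$, a contradiction.
\end{proof}

\subsection{The Jones polynomial}
Let $J(m,n)$ be the $U_q(\mathfrak{sl}_2)$ invariant of the zero-framed link $L$, with $L_1,L_2,L_3$ coloured by the irreducible representations $V_m,V_n,V_2$ of dimensions $m,n,2$ \cite{RT,KirbyMelvin}.

\begin{lem}\label{lem:coloured}
We have $J(4,3)\neq J(3,4)$.
\end{lem}

\begin{proof}
Normalize the variable so that $V_c$ has quantum dimension $[c]=(\xi^c-\xi^{-c})/(\xi-\xi^{-1})$ and twist $\theta_c=\xi^{(c^2-1)/2}$. The double braiding acts on $V_d\subset V_m\otimes V_n$ by $\theta_d/(\theta_m\theta_n)$. Pure braids act on the multiplicity spaces $M_c=\operatorname{Hom}(V_c,V_m\otimes V_n\otimes V_2)$, and the full twist $\delta^3$ acts on $M_c$ by $\theta_c/(\theta_m\theta_n\theta_2)$. Therefore
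\[
J(m,n)=\sum_c\frac{[c]\,\theta_c}{\theta_m\theta_n\theta_2}\,\tr(R\mid M_c).
\]

Let $\{m,n\}=\{3,4\}$. The spaces $M_1$ and $M_7$ have dimension one, so $R$ acts trivially on them. The only other non-zero spaces are $M_3$ and $M_5$, which have dimension two. On these, the eigenvalues of $\alpha$, $\beta$ and $\gamma$ are respectively
\[
\frac{\xi^{1/2}\theta_c}{\theta_m\theta_n}\,\xi^{\pm c},\qquad\frac{\xi^{1/2}}{\theta_2}\,\xi^{\pm n},\qquad\frac{\xi^{1/2}}{\theta_2}\,\xi^{\pm m}.
\]
Since $\theta_2=\xi^{3/2}$, the product of the three prefactors is the scalar by which $\alpha\beta\gamma=\delta^3$ acts. Dividing by the prefactors thus gives matrices of determinant one with product $I$, and
\[
\tr(R\mid M_c)=f(\langle\xi^c\rangle,\langle\xi^n\rangle,\langle\xi^m\rangle).
\]
By Lemma~\ref{lem:trace}, exchanging $m$ and $n$ does not change the term with $c=3$. By \eqref{eq:criterion}, it does change the term with $c=5$.
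\end{proof}

\begin{prop}\label{prop:Jones}
Let $(a,b)=\left(\frac{k+1}{k},\frac{k-1}{k}\right)$. For all sufficiently large $k$, the knots $K_{a,b}$ and $K_{b,a}$ have different Jones polynomials.
\end{prop}

\begin{proof}
Identify the exterior of $L_1\cup L_2$ with $T^2\times[0,1]$, and write $(i,j)$ for the class $i\mu_1+j\mu_2$. The Kauffman bracket skein module of this manifold has a basis consisting of the empty link and the elements $(i,j)_T$, indexed by non-zero pairs up to sign \cite{FrohmanGelca}. Here $(i,j)_T$ is the Chebyshev polynomial of degree $\gcd(i,j)$ evaluated on the simple closed curve of that slope.

Let $\mathrm{ev}$ denote evaluation of the bracket in $S^3$. Take $t$ to be the bracket variable or its inverse, according to convention. The action of these elements on the skein module of a solid torus \cite{FrohmanGelca} gives
\begin{equation}\label{eq:torus}
(t^2-t^{-2})\,\mathrm{ev}\bigl((i,j)_T\bigr)=\pm t^{-ij}\left(t^2\langle t^{2(i-j)}\rangle-t^{-2}\langle t^{2(i+j)}\rangle\right).
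\end{equation}
For coprime $i$ and $j$, this is the usual formula for the Jones polynomial of a torus knot.

Let $\iota$ be the rotation of $S^3$ that exchanges the oriented knots $L_1$ and $L_2$. It sends $(i,j)_T$ to $(j,i)_T$. Let $\Lambda=[L_3]-\iota[L_3]$ in the skein module, where $L_3$ has its zero framing. If $\Lambda$ were zero, then $J(m,n)$ would be symmetric in $m$ and $n$. So $\Lambda\neq0$ by Lemma~\ref{lem:coloured}. Since $\iota$ fixes the empty link and each $(i,i)_T$, we can write
\[
\Lambda=\sum_{i>j}c_{i,j}(t)\,(i,j)_T,
\]
where the sum is finite and some $c_{i,j}$ is non-zero.

Let $\tau$ be the Dehn twist of $T^2$ given by $\tau(i,j)=(i,j)+(i-j)(1,1)$. The slopes $a$ on $L_1$ and $b$ on $L_2$ are $\tau^k(\mu_1)$ and $\tau^k(\mu_2)$, up to sign. Therefore $K_{a,b}=\tau^{-k}(L_3)$ and $K_{b,a}=\tau^{-k}(\iota L_3)$ as knots in $S^3$. Both inherit the zero framing, because $u+v=0$. It remains to show that $\mathrm{ev}(\tau^{-k}\Lambda)\neq0$.

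The map $\tau^{-k}$ preserves $i-j$ and replaces $i+j$ by $-s_{i,j}$, where $s_{i,j}=2k(i-j)-(i+j)$. For large $k$, the integers $s_{i,j}$ attached to the non-zero terms of $\Lambda$ are distinct and greater than $k$. By \eqref{eq:torus}, the lowest power of $t$ contributed by the term $(i,j)$ has exponent
\[
-\tfrac14s_{i,j}^2-2s_{i,j}+O(1),
\]
where the error is bounded independently of $k$. Any two of these exponents differ by at least $k/2-O(1)$. So for large $k$ the lowest of them occurs exactly once, and the sum is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Part (i) follows from Lemma~\ref{lem:share} and Proposition~\ref{prop:Alexander}, applied to the first family in \eqref{eq:families}. For part (ii), apply the same results and Proposition~\ref{prop:Jones} to the second family. The link $L$ is hyperbolic, and both filling slopes leave every finite set as $k\to\infty$. So both knots are hyperbolic for large $k$, by Thurston's Dehn filling theorem \cite{Thurston}.
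\end{proof}

\end{document}
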